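# Lowest Order Generators and the Full Symmetry Algebra of the Quantum TTW System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller used recurrence relations to construct a closed algebra of symmetries of the Tremblay–Turbiner–Winternitz (TTW) system for each rational $k$. They left open whether their generators have lowest possible order and whether further symmetries exist. We answer both questions for every nonzero frequency and all values of the couplings. We first prove a converse to the recurrence method, valid for an arbitrary angular potential: every symmetry comes from recurrence relations for the angular eigenfunctions. We then find the exact lowest order of an additional TTW symmetry, and exactly when the known generators give the full algebra. For generic couplings and $k=p/q$ they do, and the lowest order is $2(p+q-1)$. For special couplings the order can be lower, and the system can be superintegrable with irrational $k$.

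## 1 Introduction

A quantum Hamiltonian $H$ in two dimensions is superintegrable if it belongs to a set of three algebraically independent differential operators that commute with it. To prove superintegrability it is enough to exhibit such operators. To determine the order of the system, or its full symmetry algebra, one must also exclude unknown symmetries of arbitrarily high order. We study this problem for

$$H=\partial_r^2+\frac1r\partial_r-\omega^2r^2+\frac{1}{r^2}L_2,\qquad L_2=\partial_\theta^2+V(\theta),\qquad \omega\ne0,\tag{1.1}$$

and in particular for the TTW potential [1]

$$V=k^2\left(\frac{\frac14-a^2}{\sin^2k\theta}+\frac{\frac14-b^2}{\cos^2k\theta}\right),\qquad k\neq0.\tag{1.2}$$

Kalnins, Kress and Miller [2] constructed symmetries of (1.2) for rational $k$ from Laguerre and Jacobi recurrences, and proved that the resulting algebra closes. They also found a generator $L_5$ of lower order than their first ones, but did not prove that it is minimal or that the algebra is complete. The polynomial algebras for integer $k$ are reviewed in [3]. The closest recent work is that of Marquette and Parr [4]. They extend the ladder construction to Painlevé VI potentials and lower the orders of symmetries by removing spectral factors. They leave open whether such reductions reach the lowest order [4, Section 8]. These constructions give upper bounds and subalgebras. Our contribution is the matching lower bounds and the proofs of completeness.

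As in [2], the parameters are complex and no boundary conditions are imposed. A *symmetry* is any differential operator that commutes with $H$ and has holomorphic coefficients on a product of two discs on which $H$ is regular. We call it *extra* if it does not commute with $L_2$. Rational $k$ is taken positive and written $p/q$ in lowest terms. A *half-integer* is an element of $\frac12+\mathbb Z$. Put

$$I_n=\{1-n,\,3-n,\dots,n-1\},\qquad \Lambda=\{n\ge1:\ a+b\in I_n\ \text{ or }\ a-b\in I_n\},$$

with $I_0=\emptyset$. Note that $\Lambda+2\subset\Lambda$, and that $\Lambda$ is empty unless $a+b$ or $a-b$ is an integer.

**Theorem 1.** *The TTW system is superintegrable if and only if $k$ is rational or both $a$ and $b$ are half-integers. The lowest order of an extra symmetry is the least of those numbers below that apply:*

$$\begin{aligned}
N_1&=2p+2\,\#\{n:\ 0<n<q,\ n\notin\Lambda\}&&\text{if }k=p/q,\\
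N_2&=p-1+\max(q,2|c|)&&\text{if }k=p/q,\ p\text{ is even, and }c\in\{a,b\}\text{ is a half-integer},\\
N_3&=1+2\max(|a|,|b|)&&\text{if }a,b\text{ are both half-integers}.
\end{aligned}$$

**Theorem 2.** *Let $k=p/q$. The symmetry $L_5$ has order $2(p+q-1)$. The operators $H,L_2,L_5$ generate the algebra of all symmetries if and only if none of the following holds:*

1. *$a$ and $b$ are both half-integers;*
2. *$p$ is even and $a$ or $b$ is a half-integer;*
3. *$\Lambda\not\subset q\mathbb Z$.*

Condition 3 means that $q\geq3$ and one of $a\pm b$ is an integer, or that $q=2$ and one of $a\pm b$ is an even integer. Section 5 also gives a basis and defining relations for the algebra generated by $H,L_2,L_5$.

Both theorems rest on a result for arbitrary $V$. Let $\mathcal B_m$ be the space of ordinary differential operators $X$ in $\theta$ such that

$$\prod_{j\in I_{m+1}}\big(L_2+(A+j)^2\big)\,X\Theta=0\qquad\text{whenever }A\in\mathbb C,\ \ L_2\Theta=-A^2\Theta.\tag{1.3}$$

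For generic $A$ this is a recurrence relation: $X\Theta$ is a sum of eigenfunctions with parameters $A-m,A-m+2,\dots,A+m$.

**Theorem 3.** *Let $V$ be arbitrary, and let $S=X\partial_r^m+(\text{lower powers of }\partial_r)$, $X\ne0$, be a symmetry of (1.1). Then $m$ is even, $X$ is independent of $r$, and $X\in\mathcal B_m$. Conversely, for even $m$ each nonzero $X\in\mathcal B_m$ occurs in this way for a symmetry $\sigma_m(X)$ of order $m+\operatorname{ord}X$. The maps $\sigma_m$ are linear, and every symmetry is uniquely a finite sum $\sum_m\sigma_m(X_m)$.*

Several of our tools are known.

- The passage from finite dimensional representations of the conformal $sl_2$ to integrals of the confined system, and to angular observables, is developed by Hakobyan, Karakhanyan and Lechtenfeld [5], following work of Gonera and others. Iterated commutators with the Hamiltonian also occur in Berest's formula for Calogero integrals; see [6]. The point we add is that *every* symmetry lies in a finite dimensional representation.
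- Canonical forms, ladder products and the removal of poles come from [2]. The cancellation of residues in pairs resembles the description of Hecke algebras in [7].
- Removable factors of ladder products and Darboux dressing of ladders appear in [4]. Dressing at special couplings is also standard for Calogero systems [6].

Section 2 proves Theorem 3, and Section 3 turns (1.3) into conditions on poles. Sections 4 and 5 prove Theorems 1 and 2.

## 2 A general system

Let $V$ be arbitrary and put $H_0=H+\omega^2r^2$. On the space of differential operators define

$$e=\tfrac12\operatorname{ad}r^2,\qquad f=-\tfrac12\operatorname{ad}H_0,\qquad h=\operatorname{ad}(r\partial_r+1),\qquad u=f+\omega^2e=-\tfrac12\operatorname{ad}H.$$

Then $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. If $S=X\partial_r^m+\cdots$ with $X\neq0$, we call $m$ the *radial order* and $X$ the *leading coefficient* of $S$. We have

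$$e^mS=m!\,(-r)^mX,\qquad e^{m+1}S=0.\tag{2.1}$$

We claim that *an $sl_2$-module generated by a vector $S$ with $uS=0$ and $e^{m+1}S=0$ is finite dimensional.* We use induction on $m$, starting from the trivial case $m=-1$. Put $Y=e^mS$. Then $eY=0$ and

$$0=[u,e^{m+1}]S=[f,e^{m+1}]S=-(m+1)(h-m)Y.$$

So $hY=mY$, and the submodule generated by $Y$ is spanned by the $f^jY$. The vector $u^jY$ equals $f^jY$ plus a combination of the $f^iY$ with $i<j$, so the $u^jY$ span it too. Since $uS=0$, we have $u^jY=\big((\operatorname{ad}u)^je^m\big)S$. The elements $(\operatorname{ad}u)^je^m$ have degree at most $m$ in the enveloping algebra. Hence the submodule is finite dimensional. In the quotient $e^mS=0$, and the claim follows by induction.

Now let $S$ be a symmetry of radial order $m$. By the claim, it generates a finite direct sum of finite dimensional irreducible modules. On the module of highest weight $n$, the eigenvalues of $u$ are $\omega j$ with $j\in I_{n+1}$. As $\omega\ne0$, the kernel of $u$ is zero for odd $n$ and a line for even $n$. Thus only even weights occur, and $m$ is even. By (2.1), the equation $hY=mY$ says that $X$ is independent of $r$. Finite dimensionality gives

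$$f^{m+1}(r^mX)=0.\tag{2.2}$$

For any $X$ independent of $r$, condition (2.2) is equivalent to (1.3). Indeed, $(\operatorname{ad}H_0)^{m+1}(r^mX)$ is killed by $e$ and has weight $-m-2$. It therefore equals $r^{-m-2}\tilde X$, with $\tilde X$ an ordinary differential operator in $\theta$. Apply it to $r^A\Theta$, which is killed by $H_0$, and use

$$H_0\big(r^\lambda g(\theta)\big)=r^{\lambda-2}(L_2+\lambda^2)g.$$

We find that $\tilde X\Theta$ is the left side of (1.3). An ordinary differential operator that kills all eigenfunctions of $L_2$ is zero, so the two conditions agree.

Conversely, let $m$ be even and $0\ne X\in\mathcal B_m$. Then $r^mX$ generates the irreducible module of highest weight $m$, and

$$\prod_{j=1}^{m/2}\big(u^2-4j^2\omega^2\big)(r^mX)$$

is killed by $u$. It equals $f^m(r^mX)$ plus a combination of the $f^i(r^mX)$ with $i<m$. Thus $e^m$ maps it to a nonzero multiple of $r^mX$, and $e^{m+1}$ kills it. Let $\sigma_m(X)$ be its multiple with leading coefficient $X$. Since $f$ raises order by at most one, $\sigma_m(X)$ has order exactly $m+\operatorname{ord}X$.

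Subtracting $\sigma_m(X)$ from a symmetry with leading term $X\partial_r^m$ lowers the radial order and does not raise the order. Hence every symmetry is uniquely $\sum\sigma_m(X_m)$, and its order is $\max(m+\operatorname{ord}X_m)$. This proves Theorem 3.

Since $\sigma_m$ commutes with $\operatorname{ad}L_2$, the lowest order of an extra symmetry is

$$\min\{m+\operatorname{ord}X:\ m\text{ even},\ X\in\mathcal B_m,\ [L_2,X]\ne0\}.\tag{2.3}$$

If a symmetry is not extra, its leading coefficient $X$ commutes with $L_2$, and we may subtract $XH^{m/2}$ instead. Such a symmetry is thus a polynomial in $H$ and ordinary differential operators commuting with $L_2$. These operators commute with each other and are algebraic over $\mathbb C[L_2]$ [8]. So superintegrability requires an extra symmetry.

**Example 1.** For $V=0$ we have $\cos2\theta\in\mathcal B_2$, and $\sigma_2(\cos2\theta)=\partial_x^2-\partial_y^2-\omega^2(x^2-y^2)$.

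## 3 Recurrence operators

Put $t=k\theta$, $\partial=\partial_t$, $s=A/k$ and

$$L=-k^{-2}L_2=-\partial^2-U(t),\qquad \mathcal E(s)=\ker(L-s^2).$$

We use operators $T(s)=F\partial+G$, where $F,G$ are holomorphic in $t$ and rational in $s$, with denominators independent of $t$. For fixed $s$, such an operator is determined by its action on $\mathcal E(s)$. Products are reduced to this *canonical form* by $\partial^2=-U-s^2$. Define

$$\deg T=\max(\deg_sF+1,\ \deg_sG).$$

An ordinary differential operator is uniquely $X=\sum(F_i\partial+G_i)L^i$. Replacing $L$ by $s^2$ identifies these operators with the canonical forms $X(s)$ that are even polynomials in $s$, and $\deg X(s)=\operatorname{ord}X$.

Let $\Delta T$ be the canonical form of $(L-s^2)T$:

$$\Delta T=-(F''+2G')\partial-\big(G''-2(U+s^2)F'-U'F\big).$$

The map $\Delta$ is linear over $\mathbb C(s)$ and raises degree by at most one. We call $T$ a *ladder of shift $\mu$* if it maps $\mathcal E(s)$ to $\mathcal E(s+\mu)$, that is, if

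$$\Delta T=\mu(2s+\mu)T.\tag{3.1}$$

For a ladder of degree $d$, write $F=F_0s^{d-1}+\cdots$ and $G=G_0s^d+\cdots$. Then

$$F_0'=\mu G_0,\qquad G_0'=-\mu F_0.\tag{3.2}$$

So the polynomial ladders of shift $\mu$ and degree at most $d$ form a space of dimension at most $2d+2$. Consequently the ladders of shift $\mu$ have dimension at most two over $\mathbb C(s)$.

A ladder multiplies Wronskians by

$$\det T=G^2+GF'-FG'+(U+s^2)F^2,$$

which is independent of $t$ and has degree at most $2\deg T$. Its adjugate $T^*=-F\partial+G+F'$ maps $\mathcal E(s+\mu)$ to $\mathcal E(s)$, and $T^*T=TT^*=\det T$.

A polynomial ladder is *primitive* if $T(s)\neq0$ for every $s$. A nonzero rational multiple of a primitive $T$ with at most $n$ poles, all simple, has degree at least $\deg T-n$.

We call an ordinary differential operator $X$ a *recurrence operator* if $X(s)=\sum_\nu X_\nu(s)$ is a finite sum of nonzero ladders with distinct shifts $\nu$. By (1.3) and (3.1), $\mathcal B_m$ consists of the recurrence operators whose shifts satisfy $k\nu\in I_{m+1}$. The components are

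$$X_\mu=\prod_{\nu\ne\mu}\frac{\Delta-\nu(2s+\nu)}{(\mu-\nu)(2s+\mu+\nu)}\;X(s).\tag{3.3}$$

They have the following properties.

**(a)** We have $\deg X_\mu\le\operatorname{ord}X$ and $X_{-\mu}(s)=X_\mu(-s)$.

**(b)** The poles of $X_\mu$ are simple and lie among the points $s=-(\mu+\nu)/2$, where $\nu\ne\mu$ is a shift of $X$. At such a point the residues of $X_\mu$ and $X_\nu$ add to zero.

**(c)** We have $[L,X]_\mu=\mu(2s+\mu)X_\mu$. So $[L,X]\ne0$ exactly when $X$ has a nonzero shift.

Only the assertion about residues needs an argument. At the point in question, the residues of all the components add to zero, and each satisfies its equation (3.1). Only $\mu$ and $\nu$ give the eigenvalue $\mu(2s+\mu)$ there, so these two residues cancel.

In the other direction, a nonzero polynomial ladder $T$ of shift $\mu\ne0$ gives the recurrence operator

$$X(s)=\frac{T(s)-T(-s)}{s},\qquad \operatorname{ord}X=\deg T-1,\tag{3.4}$$

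with shifts $\pm\mu$. Thus, for any $V$, *the system (1.1) has an extra symmetry if and only if some nonzero ladder shifts $A$ by a nonzero even integer.*

## 4 The TTW system

Now $U=(\frac14-a^2)/\sin^2t+(\frac14-b^2)/\cos^2t$. It is invariant under the reflection $\varrho:t\mapsto-t$ and the translation $\tau:t\mapsto t+\pi$. The signs of $a$ and $b$ are immaterial, and $t\mapsto\pi/2-t$ interchanges them.

Direct differentiation shows that

$$C(b,s)=\sin t\,\partial+s\cos t+\frac{\frac12-b}{\cos t},\qquad \det C(b,s)=(s+1-b)^2-a^2,\tag{4.1}$$

maps solutions with parameters $(b,s)$ to solutions with parameters $(b-1,s+1)$.

### 4.1 Even shifts

The Jacobi recurrence is the ladder of shift 2

$$J(s)=C(b+1,s+1)\,C(-b,s)=(s+1)\sin2t\,\partial+s(s+1)\cos2t+a^2-b^2.$$

It satisfies $J^*(s)=J(-s-2)$ and $J(-1)=a^2-b^2$. Put

$$P_N(s)=J(s+2N-2)\cdots J(s+2)J(s).$$

Then $P_N^*(s)=P_N(-s-2N)$. The determinant has degree $4N$, so $\deg P_N=2N$. Pairing factors from the middle outwards shows that $P_N(-N)$ is a scalar. We also have

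$$\cos2t=\frac{J(s)}{2s(s+1)}+\frac{J(-s)}{2s(s-1)}-\frac{a^2-b^2}{s^2-1}.$$

Hence $\cos^N2t$ is a recurrence operator. Its component of shift $2N$ is $2^{-N}P_N/(s)_{2N}$, where $(s)_n$ is the Pochhammer symbol.

To locate zeros and poles, put $z=e^{it}$. For large $\operatorname{Im}t$ we have the solution

$$\psi(s)=z^s\frac{(1+z^2)^{b+1/2}}{(1-z^2)^{s+b+1/2}}\;{}_2F_1\!\left(\frac{s+1+a+b}2,\frac{s+1-a+b}2;s+1;\frac1{\sin^2t}\right)=z^s\big(1+O(z^2)\big).$$

The series shows that $\psi$ is meromorphic in $s$, with simple poles exactly at $s=-n$ for $n\ge1$, $n\notin\Lambda$.

**(d)** *Let $X$ be a recurrence operator with integer shifts and coefficients rational in $z$. If $n\in\Lambda$ and $\mu-n\in\Lambda$, then $X_\mu$ has no pole at $s=-n$.*

By (3.3) the components are rational in $z$. Comparing exponents for generic $s$, we see that $X_\nu$ sends $\psi(\pm s)$ to a multiple of $\psi(\pm(s+\nu))$. At $s=-n$, the partner of $\mu$ in (b) is $\nu=2n-\mu$. The residue of $X_\mu$ sends $\psi(\mp n)$ to a multiple of $\psi(\pm(\mu-n))$. The residue of $X_\nu$ sends it to a multiple of the independent solution $\psi(\mp(\mu-n))$. The residues add to zero, so both vanish.

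**(e)** *The zeros of $P_N$ are simple. They are the points $s=-n$ with $n\in\Lambda$ and $2N-n\in\Lambda$.*

These points are zeros by (d), applied to $\cos^N2t$. For the converse, comparison of leading terms in $z$ gives

$$P_N(s)\psi(-s)=(s)_{2N}\,\psi(-s-2N).$$

For $\operatorname{Re}s\le-N$ the function $\psi(-s)$ is holomorphic. In this half-plane the right side vanishes only at $s=-n$ with $N\le n<2N$ and $2N-n\in\Lambda$, and these zeros are simple. Such an $n$ also lies in $\Lambda$, because $\Lambda+2\subset\Lambda$. The identity $P_N^*(s)=P_N(-s-2N)$ covers the other half-plane.

Now let $k=p/q$. Suppose that $X\in\mathcal B_m$ has coefficients rational in $z$ and shifts in $2q\mathbb Z$. Suppose also that its largest shift is $2qj>0$, and that $X_{2qj}$ is a rational multiple of $P_{qj}$. By (b), (d) and (e),

$$X_{2qj}\in\mathbb C[s]\,\frac{P_{qj}(s)}{\prod_{n\in\mathcal N_j}(s+n)},\qquad
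\mathcal N_j=\{0\le n<2qj:\ q\mid n\ \text{ or }\ \{n,\,2qj-n\}\subset\Lambda\}.\tag{4.2}$$

If $0<n<q$ and $n\notin\Lambda$, then neither $n$ nor $2qj-n$ lies in $\mathcal N_j$. Since $m\ge2pj$, property (a) gives

$$m+\operatorname{ord}X\ \ge\ 2pj+2qj-|\mathcal N_j|\ \ge\ N_1.\tag{4.3}$$

The value $N_1$ is attained for all $a,b$. The ladder $T=P_q/\prod_{n\in\mathcal N_1}(s+n)$ has degree $N_1-2p$. By (e) it has at most simple poles at $0$ and $-q$, and no others. Its residue $\kappa$ at $-q$ is a scalar, because $P_q(-q)$ is. Therefore

$$X(s)=T(s)+T(-s)+\frac{2q\kappa}{s^2-q^2}$$

is regular at $\pm q$. Being even, it is also regular at $0$. It is an element of $\mathcal B_{2p}$ of order $N_1-2p$.

### 4.2 Odd shifts

Let $b>0$ be a half-integer and let $\mu>0$ be odd. The operators $C(\beta,s)$, $C(\beta,-s)$, $C(-\beta,s)$ change $(\beta,s)$ by $(-1,1)$, $(-1,-1)$, $(1,1)$, respectively. We can pass from $(b,s)$ to $(-b,s+\mu)$ in $\max(\mu,2b)$ steps. If $\mu\le2b$ we use steps of the first two kinds, and otherwise steps of the first and third kinds.

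The product is a ladder $O_\mu$ of shift $\mu$, rational in $z$ and odd under $\tau$. Its determinant shows that

$$\deg O_\mu=\max(\mu,2b).$$

If $k=p/q$ with $p$ even, then (3.4) applied to $O_q$ gives an element of $\mathcal B_p$. This attains $N_2$.

**(f)** *If $a$ is not a half-integer, then $O_\mu$ is primitive.*

Put $x=\pi/2-t$. For half-integer $\beta$ there is a basis of solutions $\chi_{\pm\beta}=x^{1/2\pm\beta}(1+\cdots)$, with series in $x^2$. Its Wronskian is a nonzero constant independent of $s$. A step of the first or second kind sends $\chi_\beta$ to $-2\beta\chi_{\beta-1}$. It therefore sends $\chi_{-\beta}$ to $\chi_{1-\beta}$ times its determinant, up to a nonzero constant. A step of the third kind acts in the same way with $\beta$ replaced by $-\beta$.

Thus $O_\mu(s)=0$ requires that the determinants of a step of the third kind and a step of the first kind both vanish. By (4.1), these determinants are $v^2-a^2$ and $\tilde v^2-a^2$, with $v\in s+1+b+2\mathbb Z$ and $\tilde v\in s+1-b+2\mathbb Z$. The odd integer $v-\tilde v$ would then equal $0$ or $\pm2a$, which is impossible.

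### 4.3 At most one half-integer

Assume that $a$ is not a half-integer. We show that there are no further ladders.

First, every ladder of shift zero is a scalar function of $s$. For $\mu=0$, equation (3.1) gives $G'=-F''/2$ and

$$F'''+4(U+s^2)F'+2U'F=0.$$

Suppose $F\ne0$. After clearing denominators and separating parities in $s$, we may take $F=\sum_{i=0}^nF_is^{d-2i}$ with

$$F_0=1,\qquad -4F_{i+1}'=F_i'''+4UF_i'+2U'F_i,\qquad F_{n+1}=0.$$

This is the Lenard recursion, whose solutions $F_i$ are polynomials in $U$ and its derivatives [9]. At $t=0$ it gives $F_i=c_it^{-2i}+\cdots$, where

$$(2i+2)\,c_{i+1}=(2i+1)\big(a^2-(i+\tfrac12)^2\big)c_i.$$

No $c_i$ vanishes, which contradicts $F_{n+1}=0$.

Next, any two nonzero ladders $T,\tilde T$ of the same shift are proportional over $\mathbb C(s)$. Indeed, $T^*\tilde T$ and $\tilde TT^*$ have shift zero, so they are scalars. If $\det T\neq0$ this suffices. If $\det T=0$, both scalars vanish. Then for generic $s$ the two ladders have the same kernel and image, and are again proportional.

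A primitive ladder $T$ of shift $\mu\ne0$ is therefore unique up to a constant. By (3.1) it continues analytically along any path avoiding the poles of $U$. Let $\varrho_0$ be continuation through a half-turn about $0$, followed by $t\mapsto-t$. Define $\varrho_1$ in the same way at $\pi/2$. Uniqueness gives $\varrho_iT=\varepsilon_iT\varrho_i$ with constants $\varepsilon_i$. For the leading coefficient in (3.2) this reads

$$G_0(-t)=\varepsilon_0G_0(t),\qquad G_0(\pi-t)=\varepsilon_1G_0(t).$$

So $\varepsilon_i=\pm1$, and $G_0$ is a nonzero multiple of $\cos\mu t$ or $\sin\mu t$. Moreover $\mu\in\mathbb Z$ and $\varepsilon_0\varepsilon_1=(-1)^\mu$. Since $F_0^2+G_0^2\ne0$, we have $\det T\ne0$.

The exponents at $0$ are $\frac12\pm a$, so $\varrho_0$ has trace $2i\cos\pi a$ on every $\mathcal E(s)$. Taking traces in $T^{-1}\varrho_0T=\varepsilon_0\varrho_0$ gives $\varepsilon_0=1$. Likewise $\varepsilon_1=1$ unless $b$ is a half-integer.

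We conclude that *every ladder of nonzero shift is a rational multiple of some $P_N(\pm s)$ or, if $b$ is a half-integer, of some $O_\mu(\pm s)$.*

Now let $X$ be as in (2.3). Its components have integer shifts $\nu$, and $\tau$ multiplies them by $(-1)^\nu$. Replacing $X$ by one of $X\pm\tau X\tau^{-1}$, we may assume that all its shifts have the same parity. Some shift is nonzero and $k\nu\in2\mathbb Z$, so $k=p/q$ is rational.

If the shifts are even, they lie in $2q\mathbb Z$ and (4.3) applies. If they are odd, then $p$ is even, $b$ is a half-integer (say $b>0$), and the shifts are odd multiples of $q$. Let $qj$ be the largest. Then $m\ge pj$, and by (b) the component $X_{qj}$ has at most $j$ poles. By (f),

$$m+\operatorname{ord}X\ \ge\ pj+\max(qj,2b)-j\ \ge\ N_2.$$

### 4.4 Two half-integers

Let $a\ge b>0$ be half-integers and put $\gamma=a-\frac12$. The operator

$$\partial-(\alpha+\tfrac12)\cot t+(\beta+\tfrac12)\tan t$$

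changes the couplings $(\alpha,\beta)$ to $(\alpha+1,\beta+1)$ and preserves $s$. The sign of $\beta$ can be chosen at each step. Hence a product $D$ of $\gamma$ such operators leads from the free case $(\frac12,\frac12)$ to $(a,b)$. Put $\phi(s)=De^{ist}\in\mathcal E(s)$, so that $\varrho\phi(s)=(-1)^\gamma\phi(-s)$.

The leading term of $\phi(s)$ at $t=0$ is a nonzero multiple of $t^{-\gamma}$, independent of $s$. Thus $\phi(s)\ne0$, and $\phi(s)$, $\phi(-s)$ are proportional only when they are equal.

The set $\Sigma=I_{a+b}\cup I_{a-b}$ has $2a$ elements, since its two parts have opposite parity. Its $\gamma$ positive elements are exactly the positive integers outside $\Lambda$. Letting $z\to0$ gives $\phi(s)=d(s)\psi(s)$, with $d$ a polynomial of degree $\gamma$. This polynomial must vanish at the $\gamma$ poles of $\psi$. Therefore the Wronskian

$$\rho(s)=W\big(\phi(-s),\phi(s)\big)=2is\,d(s)d(-s)$$

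has simple zeros, located exactly at $\Sigma$.

For *every* complex $\mu$, the formulas

$$T^\pm_\mu(s)\Theta=\phi\big({\pm}(s+\mu)\big)\,W\big(\phi(\mp s),\Theta\big)$$

define primitive ladders of shift $\mu$ and degree $2a$. Their kernels differ for generic $s$, so they span all ladders of shift $\mu$. Applying (3.4) to $T^+_{2/k}$ gives an element of $\mathcal B_2$ of order $2a-1$. This attains $N_3$ for every $k$.

For the lower bound, let $X$ be as in (2.3). The translation $\tau$ multiplies $T^\pm_\mu$ by $e^{\pm i\pi\mu}$, and $\varrho$ takes $T_\mu^\pm$ to $-T_\mu^\mp$. Both preserve $\mathcal B_m$ and order, and commute with $\operatorname{ad}L$. We may thus assume that $X$ is an eigenvector of $\tau$. If the eigenvalue is $\pm1$, we may also assume that $X$ is even or odd under $\varrho$. Let $\mu$ be the shift for which the even integer $m_0=k\mu$ is largest, so that $2\le m_0\le m$.

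*Case 1: the eigenvalue of $\tau$ is not $\pm1$.* Then $\mu\notin\mathbb Z$, and $X_\mu$ is a multiple of $T^+_\mu$ or of $T^-_\mu$. Every shift satisfies $\nu\equiv\pm\mu\pmod 2$.

If $k\notin\mathbb Q$, this forces $\nu=\pm\mu$, and $X_\mu$ has at most one pole. If $k=p/q$, then $p\ge3$ because $\mu\notin\mathbb Z$, and $k\nu\equiv\pm m_0\pmod{2p}$. The number of poles is then at most $2\lfloor m_0/p\rfloor+1\le m_0-1$. In both situations

$$m+\operatorname{ord}X\ge m_0+2a-(m_0-1)=N_3.$$

In the remaining cases the shifts are integers of one parity, the coefficients are rational in $z$, and $k=p/q$. There are two possibilities:

- $\mu=2qj$, $m\ge2pj$, and $X_\mu$ has at most $2j$ poles;
- $\mu=qj$ is odd, $p$ is even, $m\ge pj$, and $X_\mu$ has at most $j$ poles.

*Case 2: $X$ is even under $\varrho$.* The even ladders of shift $\mu$ are the multiples of $T_\mu^+-T_\mu^-$. If $\mu=2qj$, then $P_{qj}$ is one of them, and (4.3) applies.

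Let $\mu$ be odd. Acting on $\phi(\pm s)$ gives $\det(T_\mu^+-T_\mu^-)=\rho(s)\rho(s+\mu)$. So the zeros of this ladder are simple, and at each of them both $s$ and $s+\mu$ lie in $\Sigma$. Exactly one of these two numbers lies in $I_{a-b}$. If it is $s$, then $1-a+b\le s\le a+b-1-\mu$, and the other possibility is symmetric. There are therefore at most $2\min\big(a-b,\max(0,a-\mu/2)\big)$ zeros. After removing them we obtain

$$m+\operatorname{ord}X\ge(p-1)j+\max\big(2b,\min(qj,2a)\big)\ge\min(N_2,N_3),$$

with $N_2$ taken for $c=b$.

*Case 3: $X$ is odd under $\varrho$.* Then $X_\mu$ is a multiple of $T_\mu^++T_\mu^-$, which has degree $2a$. This ladder is primitive. At a zero, $T_\mu^+$ and $T_\mu^-$ would have the same kernel and image. That would give $\phi(s)=\phi(-s)$ and $\phi(s+\mu)=\phi(-s-\mu)$, hence $T_\mu^+=T_\mu^-\neq0$, a contradiction.

Counting poles now gives $m+\operatorname{ord}X\ge2a+1=N_3$, except when $p=1$, $\mu=2qj$ and all $2j$ possible poles are present. In that event we still have $m+\operatorname{ord}X\ge2a$. Also $s=-q$ is a pole, so (d) shows that $q\notin\Lambda$. At most $\gamma-1$ positive integers below $q$ then lie outside $\Lambda$. Hence $N_1\le2\gamma<m+\operatorname{ord}X$.

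This completes the evaluation of (2.3) for all $k,a,b$.

It remains to check algebraic independence. Each $X$ used to attain $N_1$, $N_2$ or $N_3$ has a component of nonzero shift whose degree equals $\operatorname{ord}X$. By (a) and (c), the symmetry $S=\sigma_m(X)$ satisfies $\operatorname{ord}[L_2,S]=\operatorname{ord}S+1$. Its principal symbol thus fails to Poisson commute with that of $L_2$, and cannot be algebraic over the symbols of $H$ and $L_2$. This proves Theorem 1.

**Example 2.** Take $a=\frac32$ and $b=\frac12$, so that $V=-2k^2/\sin^2k\theta$. For every $k$,

$$(\partial_\theta-k\cot k\theta)\,\big(\partial_x^2-\partial_y^2-\omega^2(x^2-y^2)\big)\,(\partial_\theta+k\cot k\theta)$$

is an extra symmetry. For irrational $k$ its order, four, is the lowest possible.

**Example 3.** Take $k=4$ and $b=\frac32$, with $a$ not a half-integer. Then $N_1=8$ and $N_2=6$. The system has order six, whereas $L_5$ has order eight.

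## 5 The symmetry $L_5$ revisited

Let $k=p/q$. We recall the construction of [2] in our normalization. At energy $E$, the Laguerre recurrence

$$K(A)=\frac{A+1}{2r}\partial_r-\frac E4-\frac{A(A+1)}{2r^2}$$

maps radial solutions with parameter $A$ to those with parameter $A+2$. It satisfies

$$K(-1)=-\frac E4,\qquad K(-A-2)K(A)=\frac{E^2-4\omega^2(A+1)^2}{16}.$$

Define

$$\Xi(s)=K(ks+2p-2)\cdots K(ks+2)K(ks)\,P_q(s),$$

$$w(x)=\prod_{i\in I_p}\frac{-E-2\omega(kx+i)}4\ \prod_{i\in I_q}\big((x+i+a)^2-b^2\big),\qquad w_0=w(0).$$

Then $\Xi$ preserves $E$ and shifts $s$ by $2q$. Pairing factors gives

$$\Xi(-q)=w_0,\qquad \Xi(-s-2q)\,\Xi(s)=w(s+q)\,w(-s-q).\tag{5.1}$$

Reduce $\Xi$ to a form of order at most one in each of $\partial_r$ and $\partial_t$. The expression

$$L_5=\frac{\Xi(s)}{s(s+q)}+\frac{\Xi(-s)}{s(s-q)}-\frac{2w_0}{s^2-q^2}\tag{5.2}$$

is even in $s$ and has no poles. We replace $E$ and $s^2$ by $H$ and $L$, placed on the right. The result commutes with $H$ on all separated solutions. An operator that kills all separated solutions is zero, by the Wronskian argument of [2, Section 2]. So $L_5$ is a symmetry. Up to a constant factor and a gauge transformation, it is the operator of [2, Section 5.1].

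Give $\partial_r,\partial_t,s$ weight one and $E$ weight two. Then (5.2) shows that $\operatorname{ord}L_5\le2(p+q-1)$. Counting only the weights of $\partial_r$ and $E$ shows that $L_5$ has radial order $2p$. Its leading coefficient has shifts among $0,\pm2q$, and top component $(-\frac14)^pP_q/(s(s+q))$. This component has degree $2q-2$, so $\operatorname{ord}L_5=2(p+q-1)$.

Put

$$R=[L,L_5]=4q\,\frac{\Xi(s)-\Xi(-s)}s,\qquad \Pi(x)=\frac{w(x)w(-x)-w_0^2}{x^2}.$$

Using (5.1) and comparing the terms that shift $s$ by $0,\pm2q,\pm4q$, we obtain

$$\begin{aligned}
[L,R]&=8q^2(LL_5+L_5L)-16q^4L_5+32q^2w_0,\\
[L_5,R]&=-8q^2L_5^2+8q\,\frac{\Pi(s+q)-\Pi(s-q)}s,\\
R^2&=16q^2L_5(L-q^2)L_5+64q^2w_0L_5-32q^2\,\frac{(s+q)\Pi(s+q)+(s-q)\Pi(s-q)}s.
\end{aligned}\tag{5.3}$$

Since $\Pi$ is an even polynomial, the two quotients are polynomials in $E=H$ and $s^2=L$. These equations make explicit the closure asserted in [2]. Related polynomial algebras appear in [3, 4].

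Let $\mathcal A$ be the algebra generated by $H,L,L_5$. Give $H,L,L_5,R$ the weights $2,2,N,N+1$, where $N=2(p+q-1)$. By (5.3), reordering a product produces only terms of lower weight, and $R^2$ can be eliminated without raising the weight. Hence $\mathcal A$ is spanned by

$$L_5^{\,j}L^lH^i\quad(j\ge0),\qquad L_5^{\,j-1}R\,L^lH^i\quad(j\ge1),\qquad i,l\ge0.\tag{5.4}$$

These monomials have radial order $2pj+2i$. Their leading coefficients have largest shift $2qj$. Up to nonzero constants, the components of that shift are respectively

$$s^{2l}\,T_j,\qquad (s+q)s^{2l}\,T_j,\qquad\text{where }\ T_j=\frac{P_{qj}(s)}{\prod_{n=0}^{2j-1}(s+qn)},\quad T_0=1.$$

The polynomials $s^{2l}$ and $(s+q)s^{2l}$ form a basis of $\mathbb C[s]$. So for each radial order the leading coefficients are linearly independent. It follows that (5.4) is a basis of $\mathcal A$. Thus (5.3), together with $R=[L,L_5]$ and the centrality of $H$, is a complete set of relations. We also obtain:

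**(g)** *The leading coefficient of a nonzero element of $\mathcal A$ is either a polynomial in $L$, or has largest shift $2qj>0$ with top component in $\mathbb C[s]T_j$.*

Suppose now that none of conditions 1–3 of Theorem 2 holds. Let $S$ be a symmetry of radial order $m$ with leading coefficient $X$. By Theorem 3 and Section 4.3, the shifts of $X$ lie in $2q\mathbb Z$.

If the largest is $2qj>0$, then $2pj\le m$ and (4.2) applies. Because $\Lambda\subset q\mathbb Z$, it says that $X_{2qj}\in\mathbb C[s]T_j$. We can therefore remove the shifts $\pm2qj$ by subtracting monomials (5.4) of radial order $m$. Repeating this, we are left with shift zero only. The coefficient of $\partial_r^m$ is then a polynomial in $L$ by Section 4.3, and the monomials $L^lH^{m/2}$ remove it. Induction on $m$ gives $S\in\mathcal A$.

Conversely, each of the three conditions produces an element of some $\mathcal B_m$, with $m$ even, that violates (g).

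1. The ladder $T_0^++T_0^-$ of Section 4.4 is a nonzero even polynomial in $s$. It defines an element of $\mathcal B_0$ that is odd under $\varrho$, and so is not a polynomial in $L$.
2. Applying (3.4) to $O_q$ gives an element of $\mathcal B_p$ with largest shift $q$.
3. Choose $n\in\Lambda$ with $q\nmid n$, and choose $j$ with $qj\ge n$. By (e), $P_{qj}/(s+n)$ is a polynomial ladder. Then (3.4) gives an element of $\mathcal B_{2pj}$ with top component $P_{qj}/(s(s+n))\notin\mathbb C[s]T_j$.

In each case Theorem 3 gives a symmetry outside $\mathcal A$. This proves Theorem 2.

**Example 4.** Let $k$ be a positive integer, and suppose that neither $a$ nor $b$ is a half-integer. Then $q=1$, so condition 3 cannot hold. The order $2k$ proposed in [1] is the lowest possible, and (5.4) is a basis for all symmetries.

## 6 Discussion and conclusions

For the systems (1.1), recurrence relations of the angular eigenfunctions account for every symmetry. The order of a symmetry can be bounded below by the degree of a ladder and the number of poles it may carry. For the TTW potential these bounds determine the order of the system for all $k,a,b$. They confirm the expectation of [2] for generic couplings and identify exactly where it fails.

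Our results are local, and we have not examined which of the exceptional symmetries preserve a given set of boundary conditions. In the three exceptional cases of Theorem 2, all symmetries are described by Theorem 3, but we have not given a minimal generating set. Sections 2 and 3 hold for any angular potential, including those of the oscillator systems in [4], where they reduce the question of lowest order to a problem in one variable. The deformed Kepler–Coulomb system is not of the form (1.1) and needs a separate argument.
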